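\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\lm}{lm}

\title{The resultant ideal via roots at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Conner, Micha{\l}ek, Schindler and Szendr\H{o}i that the resultant ideal of $n$ univariate polynomials of degree $d$ is generated by maximal minors of generalised Sylvester matrices. The proof makes repeated use of one fact: polynomials whose leading coefficients all vanish have a common root at infinity.
\end{abstract}
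\maketitle

\section{Introduction}
Let $n,d\ge 2$ be integers, let $K$ be a field, and let
\begin{equation}\label{eq:system}
  f_i(x) := a_{i,0} x^d + a_{i,1} x^{d-1} + \cdots + a_{i,d}, \qquad 1\le i\le n,
\end{equation}
be polynomials whose coefficients are the variables of the ring $R=K[a_{i,j}]$. We are concerned with an old question: \emph{which relations among the coefficients are forced by a common root?}

These relations make up the \emph{resultant ideal}
\[ I_{d,n}:=\langle f_1,\dots,f_n\rangle\cap R, \]
where the intersection is taken in $R[x]$. Giving $x$ degree zero shows that this ideal is homogeneous. For algebraically closed $K$, it is the prime ideal of the variety $X_{d,n}\subset\PP^{n(d+1)-1}$ of systems with a common root in $\PP^1$.

When $n=2$, the ideal is generated by the determinant of the Sylvester matrix. For larger $n$, Orsinger and Kaki\'e showed that the maximal minors of a similar matrix cut out $X_{d,n}$ as a set; accounts of this history can be found in the introductions of \cite{CMSS} and \cite{DTZ}. Generators of the ideal were found by Conner, Micha{\l}ek, Schindler and Szendr\H{o}i \cite[Theorem~4]{CMSS}: one takes the maximal minors of $d$ such matrices $M_1,\dots,M_d$. Their proof computes the dimension and degree of $X_{d,n}$, using a resolution of singularities, Bertini's theorem and a calculation in a Chow ring. It then encodes leading terms of minors as lattice walks, classifies the minimal walks, finds all components of the resulting monomial ideal, and compares dimensions and degrees.

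More recently, Derksen and Pevzner \cite{DP} considered the variant in which $f_1$ is monic and the other polynomials have degree $d-1$. They number the coefficients by a single index, use a reverse lexicographic order, and show that the leading monomials of the minors never miss $n-1$ consecutive variables in a certain range. They conjecture that the minors generate the elimination ideal, and prove this for $d=2$ by comparing Hilbert series.

In this note we give a direct proof of the theorem of \cite{CMSS}, stated as Theorem~\ref{thm:minors} below. As in both papers, the aim is to show that the minors are a Gr\"obner basis with diagonal leading terms, and our numbering and term order are essentially those of \cite{DP}. There are two steps:
\begin{enumerate}
\item[(a)] the leading monomial of \emph{every} nonzero form in $I_{d,n}$ has no long gaps;
\item[(b)] a monomial with no long gaps is divisible by the diagonal of a minor.
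\end{enumerate}
The new ingredient is (a), the subject of Section~\ref{sect_inf}. We set the coefficients to zero one at a time, and at each stage we move the common root to infinity. Step (b), in Section~\ref{sect_main}, is a greedy choice of rows. No degree or Hilbert series has to be computed, and neither walks nor components have to be classified. The dimension and degree of $X_{d,n}$ come out as a corollary in Section~\ref{sect_conc}, where we also note that the theorem implies the conjecture of \cite{DP}.

The proof of the theorem assumes only the definition of a term order and basic properties of determinants.

\section{Truncations and roots at infinity}\label{sect_inf}
We first arrange the coefficients in one sequence. Put $N:=n(d+1)-1$ and $z_{n(j+1)-i}:=a_{i,j}$, so that
\[(z_0,\dots,z_N)=(a_{n,0},\dots,a_{1,0},\ a_{n,1},\dots,a_{1,1},\ \dots,\ a_{n,d},\dots,a_{1,d}).\]
We use the degree reverse lexicographic order with $z_0<z_1<\dots<z_N$. Thus, to compare two monomials of equal degree, one finds the first variable in the sequence whose exponents differ, and \emph{the monomial with the smaller exponent is the larger one}. We write $\lm F$ for the leading, that is the largest, monomial of $F$.

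For $0\le m\le N$, put $\delta_m:=d-\lfloor m/n\rfloor$, and let
\[ h_m:=z_mx^{\delta_m}+z_{m+n}x^{\delta_m-1}+\dots+z_{m+\delta_mn}\]
be the tail, starting at the coefficient $z_m$, of one of the polynomials $f_i$. For $0\le p\le nd$, setting $z_0=\dots=z_{p-1}=0$ truncates the system \eqref{eq:system} to $h_p,\dots,h_{p+n-1}$. The truncated system has its own coefficient ring and resultant ideal,
\[ R_p:=K[z_p,\dots,z_N],\qquad E_p:=\langle h_p,\dots,h_{p+n-1}\rangle\cap R_p,\]
the intersection being taken in $R_p[x]$. In particular, $E_0=I_{d,n}$.

\begin{lemma}\label{lem:trunc}
Let $0\le p<nd$.
\begin{enumerate}
\item If $G\in R_p$ and $z_pG\in E_p$, then $G\in E_p$.
\item Setting $z_p=0$ maps $E_p$ into $E_{p+1}$.
\item We have $E_p\subset\langle z_p,\dots,z_{p+n-1}\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Solving the $n$ equations $h_m=0$ for their constant terms $z_{nd},\dots,z_N$ gives
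\[R_p[x]/\langle h_p,\dots,h_{p+n-1}\rangle\cong K[z_p,\dots,z_{nd-1},x],\]
and the variable $z_p$ is not a zero divisor in this polynomial ring.

(2) The substitution turns $h_p$ into $h_{p+n}$ and fixes $h_{p+1},\dots,h_{p+n-1}$.

(3) We solve for the leading coefficients instead, and let the root tend to infinity. Consider the homomorphism $R_p[x]\to R_p[t,t^{-1}]$ given by
\[ x\mapsto t^{-1},\qquad z_m\mapsto-\sum_{j=1}^{\delta_m}t^jz_{m+jn}\quad\text{for } p\le m<p+n,\]
and fixing the other variables. It kills $h_p,\dots,h_{p+n-1}$, and hence $E_p$. Its restriction to $R_p$ takes values in $R_p[t]$, so we may go on to set $t=0$. Thus $E_p$ is killed by the substitution $z_p=\dots=z_{p+n-1}=0$.
\end{proof}

The substitutions above are classical in the theory of inertia forms; see for instance \cite{jouanolou}. We combine them with the familiar observation that the reverse lexicographic order is compatible with dividing by the smallest variable and with setting it to zero (compare \cite[Proposition~15.12]{eisenbud}).

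\begin{prop}\label{prop:gaps}
Let $F\in I_{d,n}$ be nonzero and homogeneous. Then for every $0\le p<nd$, the monomial $\lm F$ is divisible by one of $z_{p+1},\dots,z_{p+n-1}$.
\end{prop}
\begin{proof}
Write $\lm F=z_0^{e_0}\cdots z_N^{e_N}$. Starting from $F_0:=F$, we construct homogeneous polynomials $F_p\in E_p$ with $\lm F_p=z_p^{e_p}\cdots z_N^{e_N}$. Suppose that $F_p$ is given and $p<nd$. By the choice of order, every monomial of $F_p$ is divisible by $z_p^{e_p}$, and
\[F_{p+1}:=\bigl(F_p/z_p^{e_p}\bigr)\big|_{z_p=0}\]
has the required leading monomial. The quotient $F_p/z_p^{e_p}$ lies in $E_p$ by Lemma~\ref{lem:trunc}(1). Applying parts (2) and (3) to it, we get
\[F_{p+1}\in E_{p+1}\qquad\text{and}\qquad F_{p+1}\in\langle z_{p+1},\dots,z_{p+n-1}\rangle.\]
The first statement continues the induction. The second shows that one of the variables $z_{p+1},\dots,z_{p+n-1}$ divides $\lm F_{p+1}$, which in turn divides $\lm F$.
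\end{proof}

\section{Maximal minors and the main theorem}\label{sect_main}
For $1\le k\le d$, let $M_k$ be the $nk\times(d+k)$ matrix obtained by stacking $k$ copies of the $n\times(d+1)$ block $(a_{i,j})$, each placed one column further right than the previous one, and padding with zeros. For $0\le b<k$ and $1\le i\le n$, row $nb+i$ lists the coefficients of $x^{k-1-b}f_i$, and its entry in column $c$ is $a_{i,c-1-b}$. With the convention that variables whose index is out of range are zero, this reads
\begin{equation}\label{eq:M}
M_k=\bigl(z_{nc-r}\bigr)_{1\le r\le nk,\ 1\le c\le d+k}.
\end{equation}

Let $B$ be a $(d+k)\times(d+k)$ submatrix of $M_k$, and let $v=(x^{d+k-1},\dots,x,1)^T$. The entries of $Bv$ lie in $\langle f_1,\dots,f_n\rangle$. Hence so does $\det B$, which is the last entry of $\operatorname{adj}(B)Bv$. Therefore $\det B\in I_{d,n}$.

\begin{theorem}[Conner--Micha{\l}ek--Schindler--Szendr\H{o}i]\label{thm:minors}
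The minors of size $d+k$ of the matrices $M_k$, $1\le k\le d$, generate $I_{d,n}$. Moreover, they form a Gr\"obner basis.
\end{theorem}

We need to know the leading terms of these minors. They are found by the usual exchange argument, which also appears in \cite[Proposition~6]{CMSS} and \cite[Section~5]{DP}.

\begin{lemma}\label{lem:diag}
If a square submatrix $B$ of $M_k$ has no zero on its diagonal, then the product of its diagonal entries is the leading term of $\det B$.
\end{lemma}
\begin{proof}
In the expansion of $\det B$, take a nonzero product belonging to a permutation other than the identity. It uses two positions $(r',c)$ and $(r,c')$ of $M_k$ with $r<r'$ and $c<c'$. Replace them by $(r,c)$ and $(r',c')$. The indices $nc-r$ and $nc'-r'$ of the new entries lie strictly between the old indices $nc-r'$ and $nc'-r$. So the new product is nonzero. It is also larger, since the exponent of $z_{nc-r'}$ has dropped and no earlier variable is affected. Hence the largest product is attained by the identity alone.
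\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minors}]
Let $F\in I_{d,n}$ be nonzero and homogeneous. Put $m_0:=0$. As long as $m_c<nd$, let $m_{c+1}$ be the largest index such that
\[ m_c<m_{c+1}<m_c+n\qquad\text{and}\qquad z_{m_{c+1}}\text{ divides }\lm F;\]
there is one by Proposition~\ref{prop:gaps}. The sequence stops at the first $\ell$ with $m_\ell\ge nd$. Every step is shorter than $n$, so $\ell>d$. By maximality, any two consecutive steps satisfy $m_{c+2}\ge m_c+n$, so $\ell\le 2d$. Thus $\ell=d+k$ with $1\le k\le d$.

The numbers $r_c:=nc-m_c$ satisfy
\[0=r_0<r_1<\dots<r_\ell\le n\ell-nd=nk.\]
By \eqref{eq:M}, the rows $r_1,\dots,r_\ell$ of $M_k$ form a square matrix $B$ with diagonal entries $z_{m_1},\dots,z_{m_\ell}$. These are distinct variables dividing $\lm F$, so by Lemma~\ref{lem:diag} the leading term of $\det B$ divides $\lm F$. This is the Gr\"obner basis property.

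Subtracting a suitable multiple of $\det B$ from $F$ leaves either zero or a form in $I_{d,n}$ of the same degree with a smaller leading monomial. After finitely many such steps, $F$ has been written as a combination of the minors.
\end{proof}

\begin{remark}
We have never divided by an element of $K$, as the minors used have leading coefficient $1$. The proof therefore works unchanged over any commutative ring, in particular over $\ZZ$.
\end{remark}

\section{Concluding remarks}\label{sect_conc}
The dimension and degree of $X_{d,n}$, from which the proof in \cite{CMSS} sets out, can now be read off.

\begin{corollary}\label{cor:initial}
The initial ideal of $I_{d,n}$ is
\[\bigcap_{p=0}^{nd-1}\langle z_{p+1},\dots,z_{p+n-1}\rangle.\]
Consequently, $X_{d,n}$ has dimension $nd$ and degree $nd$.
\end{corollary}
\begin{proof}
The initial ideal lies in the intersection by Proposition~\ref{prop:gaps}. The construction of $B$ in the proof of Theorem~\ref{thm:minors} applies to any monomial in the intersection, which gives the other inclusion. The intersection is the ideal of a union of $nd$ distinct linear subspaces of $\PP^N$ of dimension $N-(n-1)=nd$, and passing to the initial ideal preserves the Hilbert function.
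\end{proof}

For comparison, $\{z_{p+1},\dots,z_{p+n-1}\}$ with $p=nt-s$ is the set $S_{s,t}$ of \cite[Proposition~12]{CMSS}, and our sequences $m_1,\dots,m_\ell$ play the role of the reduced minor walks of that paper.

Next we turn to \cite[Conjecture~4.2]{DP}. Let a bar denote the specialisation $a_{1,0}=1$, $a_{2,0}=\dots=a_{n,0}=0$, and let $A_k$ be the matrix $\overline M_k$ with its first row and first column removed. Up to transposition and reordering, $A_d$ is the matrix in the conjecture. The deduction below uses only the statement of Theorem~\ref{thm:minors}; its second half adapts an argument of Stevens \cite[Proposition~16]{CMSS}.

\begin{corollary}
The ideal $J$ obtained by eliminating $x$ from $\langle\bar f_1,\dots,\bar f_n\rangle$ is generated by the minors of size $2d-1$ of $A_d$.
\end{corollary}
\begin{proof}
Specialisation maps $I_{d,n}$ into $J$. Conversely, given $G\in J$, evaluate it at the coefficients of the polynomials $f_1/a_{1,0}$ and $f_i-a_{i,0}f_1/a_{1,0}$, $i\ge2$. After multiplication by a large power of $a_{1,0}$, the result is an element of $I_{d,n}$ that specialises to $G$. So $J$ is generated by the minors of size $d+k$ of the matrices $\overline M_k$.

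The first column of $\overline M_k$ is $(1,0,\dots,0)^T$, so its minors of size $d+k$ generate the same ideal $J_k$ as the minors of size $d+k-1$ of $A_k$. The last $n(k-1)$ rows of $A_k$ form $\overline M_{k-1}$. Hence $J_1\subset\dots\subset J_d$, and $J=J_d$.
\end{proof}

We end by running the greedy construction in the smallest case beyond Sylvester's.

\begin{example}
For $d=2$ and $n=3$, the matrices are
\[M_1=\begin{bmatrix}z_2&z_5&z_8\\ z_1&z_4&z_7\\ z_0&z_3&z_6\end{bmatrix},\qquad
M_2=\begin{bmatrix}z_2&z_5&z_8&0\\ z_1&z_4&z_7&0\\ z_0&z_3&z_6&0\\ 0&z_2&z_5&z_8\\ 0&z_1&z_4&z_7\\ 0&z_0&z_3&z_6\end{bmatrix}.\]
By Proposition~\ref{prop:gaps}, the leading monomial of a form in $I_{2,3}$ cannot miss two consecutive variables among $z_1,\dots,z_7$. The construction can produce seven sequences $(m_1,\dots,m_\ell)$. One is $(2,4,6)$, which gives the cubic $\det M_1$. The other six give quartic minors of $M_2$:
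\[\begin{array}{c|cccccc}
m_1m_2m_3m_4&1346&1356&1357&2356&2357&2457\\ \hline
r_1r_2r_3r_4&2356&2346&2345&1346&1345&1245
\end{array}\]
Up to the names of the variables, the seven diagonals are the monomials found by computer in \cite[Example~17]{CMSS}.
\end{example}

\end{document}
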